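\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{The Exact Connectivity of Polyhedra under Local Orientation-Preserving Symmetry Preserving Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Local orientation-preserving symmetry preserving (lopsp) operations that come from 3-connected tilings are known to turn polyhedra into polyhedra. We determine the exact connectivity of the result, for every such operation and every polyhedron. Apart from eight classical operations, which we treat separately, it equals the connectivity of the result on an explicitly given Platonic solid. We extend the formula to polyhedral maps of any genus, with a restriction for three inflation factors. For every $k\ge4$ we characterize the operations that preserve $k$-connectivity of polyhedral maps. For $k=4$ and $k=5$ it suffices to test the octahedron and the icosahedron, respectively.
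\end{abstract}

\section{Introduction}

Dual, truncation, ambo, snub and the operations of Goldberg were studied one at a time until Brinkmann, Goetschalckx and Schein \cite{BGS17} gave a common description of them. Goetschalckx, Coolsaet and Van Cleemput \cite{GCV21} developed this description for \emph{lopsp operations}, which may be chiral. Their main theorem states that for $k\le3$, an operation derived from a $k$-connected tiling turns $k$-connected plane graphs into $k$-connected plane graphs. Brinkmann and Van den Camp \cite{BV24} reported problems in that paper and gave an independent treatment, on which we rely. They proved that polyhedrality is preserved in every genus. Van den Camp \cite{V23} determined which operations preserve 3-connectivity of arbitrary simple embedded graphs, and Van den Camp and McKay \cite{VM24} showed how to recognize the 2-connected and 3-connected operations.

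These results stop at connectivity 3, and the main theorem of \cite{GCV21} is false for $k=4$. For example, dual is derived from the 6-connected triangular tiling, but it turns the octahedron into the cube. In this paper we compute the connectivity $\kappa$ of the result exactly. We attach three numbers $c,c_0,c_2$ to a 3-connected operation $O$ and prove that, unless $O$ is one of eight \emph{small} operations, every polyhedron $G$ satisfies
\[
 \kappa(O(G))=\min\{c,\ c_0q,\ c_2p\}.
\]
Here $q$ is the minimum degree or the edge connectivity of $G$, and $p$ is its minimum face size or its girth. Both choices depend only on $O$. We also give the connectivity for the small operations. The formula extends to polyhedral maps of every genus, except that for the inflation factors 4, 6 and 9 we prove it there only after capping both sides at 5. Finally, for all $k\ge4$, an operation preserves $k$-connectivity of polyhedral maps if and only if $\min\{c,3c_2\}\ge k$, with the single exception of \emph{needle} for $k=6$. We do not consider embeddings that are not polyhedral.

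The rest of this section fixes the terminology. In Section~\ref{sec:pockets} we define $c,c_0,c_2$, prove the upper bound, and prove the lower bound for regular tilings. In Section~\ref{sec:cycles} we show that a cut below the bound would surround only a small part of $G$. In Section~\ref{sec:conn} we move such a cut to a regular tiling, which proves the formula for polyhedra (Theorem~\ref{thm:main}). Section~\ref{sec:high} treats connectivity above 5 and ends with the characterization (Theorems~\ref{thm:genus} and~\ref{thm:preserve}).

\subsection{Maps and chamber systems}

A \emph{map} is a connected graph cellularly embedded in a closed oriented surface. It is \emph{polyhedral} if it is simple and 3-connected, its faces are bounded by cycles, and two faces meet in at most a vertex or an edge. The faces are then induced cycles, and the dual $G^*$ is polyhedral too \cite{MT01}. A \emph{polyhedron} is a plane polyhedral map. We write $\delta$ for the minimum degree, $\lambda$ for the edge connectivity, $|f|$ for the size of a face $f$, and $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$. For a polyhedron, $\lambda(G^*)$ is the girth of $G$. The regular tiling by $p$-gons with vertices of degree $q$ is denoted by $\{p,q\}$.

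The \emph{chamber system} $C_G$ is the barycentric subdivision of $G$. Its vertices have type 0, 1 or 2 according as they represent a vertex, an edge or a face. An edge has the type that is missing from its ends. The type-1 edges form the \emph{radial graph} $R(G)$. Its faces are called \emph{quadrangles}, and each contains exactly one edge of $G$. If $G$ is polyhedral, then $R(G)$ is simple, each of its 4-cycles bounds a quadrangle, and two of its vertices have at most two common neighbours. For $F\subseteq E(G)$, let $\partial F$ consist of the edges of $R(G)$ that have a quadrangle of $F$ on exactly one side. All degrees in $\partial F$ are even.

We will use the theorem that a null-homotopic simple closed curve in a surface, compact or not, bounds a disc in that surface \cite{E66}.

\subsection{Lopsp operations}

Following \cite{BV24}, a lopsp operation $O$ is given by its \emph{double chamber decoration} $D$. This is a triangulation of the sphere, possibly with parallel edges, with a proper colouring $t$ by the types $0,1,2$ and three \emph{special} vertices $v_0,v_1,v_2$. The other vertices are \emph{ordinary}. We require that $t(v_0),t(v_2)\ne1$, that ordinary vertices of type 1 have degree 4, and that $v_1$ has degree 2 if it has type 1. The \emph{inflation factor} $m$ is half the number of faces of $D$.

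The chamber system of $O(G)$ is obtained by cutting $D$ along a path from $v_1$ through $v_0$ to $v_2$, and gluing a copy into every pair of chambers of $C_G$ with a common type-0 edge. The result does not depend on the path \cite{BV24}. Sending each copy back to $D$ gives a branched covering $\pi$ from the surface $\Sigma$ of $G$ to the sphere, with $C_{O(G)}=\pi^{-1}(D)$. The points over $v_i$ are the \emph{$i$-points}. We identify the 0-, 1- and 2-points with the vertices $v$, edges $e$ and faces $f$ of $G$. The local degree of $\pi$ at these points is $\deg v$, $2$ and $|f|$, and it is 1 elsewhere. The 0-points and 2-points are the two kinds of \emph{nodes}.

Up to isotopy, there is only one simple arc between two special vertices that avoids the third. So the preimage of any such arc from $v_0$ to $v_1$ is a drawing of $G$, and that of any such arc from $v_0$ to $v_2$ is a drawing of $R(G)$.

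We call $O$ \emph{3-connected} if it turns $\{6,3\}$ into a 3-connected tiling whose faces have size at least 3. From now on, \emph{operation} means 3-connected lopsp operation. We use this hypothesis only through the following theorem.

\begin{theorem}[\cite{BV24}]\label{thm:BV}
If $O$ is an operation and $G$ is a polyhedral map, then $O(G)$ is polyhedral.
\end{theorem}

Throughout, $G$ is a polyhedral map and $H=O(G)$. Exchanging the names $v_0$ and $v_2$ while replacing $G$ by $G^*$ leaves $H$ unchanged, so every statement has a dual version.

The map $\operatorname{ambo}(G)$ is the medial graph of $G$. The map $\operatorname{kis}(G)$ arises by adding a vertex in each face and joining it to the vertices of that face, and $\operatorname{needle}(G)=\operatorname{kis}(G^*)$. The duals of these three maps are the results of \emph{join}, \emph{zip} and \emph{truncation}. These six operations, the identity and dual are the \emph{small} operations.

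\section{Pockets}\label{sec:pockets}

In \cite{VM24}, 2-connected and 3-connected operations are recognized from short faces of subgraphs of $D$. Our parameters are based on the same idea.

\begin{definition}
A \emph{pocket} is an open face $\Phi$ of a connected subgraph of $D$ without type-2 edges, such that $\Phi$ contains a vertex of type 0 and at most one special vertex. Let $2\ell(\Phi)$ be the length of its boundary walk. For $i\in\{0,2\}$, let $c_i$ be the minimum of $\ell(\Phi)$ over the pockets containing $v_i$. Let $c$ be the minimum of the numbers $\ell(\Phi)$ for pockets without a special vertex and $2\ell(\Phi)$ for pockets containing $v_1$. An empty minimum is $\infty$.
\end{definition}

\begin{lemma}\label{lem:upper}
Let $b=\min\{c,\,c_0\delta(G),\,c_2\delta(G^*)\}$. Then $b\le\delta(H)$, and the vertices of $H$ that are not nodes have degree at least $c$. If $b\le5$, then $\kappa(H)\le b$.
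\end{lemma}
\begin{proof}
The open star of a type-0 vertex $w$ of $D$ is a pocket with $2\ell=\deg_Dw$. This gives the bounds on the degrees.

Let $b\le5$, and take a pocket that attains $b$. One of its lifts to $\Sigma$ is an open disc with a boundary walk of length $2b$. Let $A$ be the set of vertices of $H$ in that disc. An edge leaving $A$ has its midpoint or its other end on the boundary, so $|N(A)|\le b$. We are done unless $V(H)=A\cup N(A)$. In that case the vertices of $H$ in all other lifts belong to $N(A)$.

Since $|E(G)|\ge6$, a pocket without a special vertex has at least 11 other lifts, which is too many. A pocket containing $v_1$ has at least 5 other lifts, which is too many because $b$ is then even. So, up to duality, $c_0=1$ and $b=\delta(G)$. There are at least $b$ other lifts, each with at least $|A|$ vertices. Hence $|A|=1$ and $\kappa(H)\le\delta(H)\le b$.
\end{proof}

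For some operations, separating cycles or edge cuts of $G$ give further cuts of $H$.

\begin{definition}
For $i\in\{0,2\}$, an operation is \emph{thin at $v_i$} if a type-1 edge joins $v_i$ to another special vertex, or if two type-1 edges join $v_i$ to the same vertex. It is \emph{thick} if it is thin at neither $v_0$ nor $v_2$.
\end{definition}

Thus $O$ is not thin at $v_i$ if and only if each neighbour of an $i$-point in $R(H)$ lies over an ordinary vertex and is adjacent to no other $i$-point.

\begin{lemma}\label{lem:thin}
Let $O$ be thin at $v_0$ and not small. Then $R(H)$ has a subgraph, the \emph{skeleton}, which for each edge $uv$ of $G$ consists of a path of length 2 from $u$ to $v$ through a 1-point, or of two paths of length 2 from $u$ to $v$ that bound a quadrangle. Collapsing these quadrangles to paths gives a drawing of $G$. Each face $f$ corresponds to a closed disc $\Pi_f$, bounded by a cycle of length $2|f|$ in the skeleton, with a rotational symmetry of order $|f|$ about the node $f$. Moreover:
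\begin{enumerate}
\item in $R(H)$ the node $f$ has no neighbour on $\partial\Pi_f$, we have $c_2=1$, and $O$ is not thin at $v_2$;
\item $\kappa(H)\le\lambda(G^*)$;
\item if $f$ has distance 2 from a 0-point in $R(H)$, then $c\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
A type-1 edge $v_0v_2$ would lift to a drawing of $R(G)$ in $R(H)$. Its faces would be quadrangles, so $O$ would be the identity or dual. If there is a type-1 edge $v_0v_1$, we take its preimage as the skeleton. Otherwise there is a type-1 cycle of length 2 through $v_0$ and an ordinary vertex. Each of its sides contains a special vertex, because $R(H)$ is simple. The side containing $v_1$ lifts to discs bounded by 4-cycles, which are quadrangles. The side containing $v_2$ lifts to the discs $\Pi_f$.

(a) Otherwise $f$ is adjacent to the middle vertices of all the paths that make up $\partial\Pi_f$. These edges cut $\Pi_f$ into quadrangles, so together with the skeleton they form all of $R(H)$. Then $O$ is ambo, join, kis or zip, a contradiction. So the neighbours of $f$ are interior to $\Pi_f$. It follows that $O$ is not thin at $v_2$, and that the interior of $\Pi_f$ contains a vertex of $H$ and projects to a pocket with $\ell=1$.

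(b) A minimum edge cut of $G^*$ corresponds to a subgraph of $G$ with even degrees, which has $\lambda(G^*)$ edges and at most that many vertices. Choose one path in the skeleton for each of its edges. The union of these paths meets $H$ only in at most $\lambda(G^*)$ vertices, and it separates the interiors of two of the discs $\Pi_f$.

(c) The rotations of a path of length 2 from $f$ to a 0-point cut $\Pi_f$ into \emph{sectors}. A sector is bounded by a 6-cycle $u\,y\,f\,y'\,v\,z$, where $uzv$ is in the skeleton. All sectors, in all faces, are copies of each other. If they have a vertex of $H$ in their interior, they project to a pocket that shows $c\le3$. Assume that they do not.

If $t(v_0)=2$, then $z$ is a vertex of $H$ with at most two edges in any sector. It lies on two sectors, or on one sector and one quadrangle, so $c\le\deg_Hz\le4$. If $t(v_0)=0$, the sector contains at least two of the edges $uv$, $uf$, $vf$, as it has at least two quadrangles. An edge $uv$ would have a parallel copy in the other face at $uv$. If both $uf$ and $vf$ occur, then $vf$ has a parallel copy in the next sector. Both contradict Theorem~\ref{thm:BV}.
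\end{proof}

\begin{definition}\label{def:mu}
Let $p=\lambda(G^*)$ if $O$ is thin at $v_0$, and $p=\delta(G^*)$ otherwise. Let $q=\lambda(G)$ if $O$ is thin at $v_2$, and $q=\delta(G)$ otherwise. We put
\[
 \mu=\mu(O,G)=\min\{c,\ c_0q,\ c_2p\}.
\]
\end{definition}

For operations that are not small, Lemmas~\ref{lem:upper} and~\ref{lem:thin} give
\begin{equation}\label{eq:upper}
 \mu\le\delta(H),\qquad\text{and}\qquad \kappa(H)\le\mu\quad\text{if }\mu\le5.
\end{equation}

We first prove the opposite inequality for regular tilings, where symmetry is available. We use the atoms of Watkins \cite{W70} and Mader \cite{M71}. The bound $|A|\le\kappa/2$ below is Mader's; we include its proof because our graphs may be infinite.

\begin{lemma}\label{lem:regular}
Let $M=\{p',q'\}$ be the tetrahedron or a regular tiling of the Euclidean or hyperbolic plane. If $O(M)$ has a vertex cut of size at most $s\le4$, then $\min\{c,c_0q',c_2p'\}\le s$.
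\end{lemma}
\begin{proof}
The group $\Gamma$ of orientation-preserving symmetries of $M$ acts on $C_{O(M)}$ with quotient $D$. Triangle groups are residually finite, so $M$ is an unbranched cover of a finite polyhedral map. Hence $O(M)$ is simple and its faces are cycles. Being planar, it has no cut vertex. Removing finitely many vertices leaves at most one infinite component.

Let $\kappa\le s$ be the size of a minimum cut. Among all components left by all minimum cuts, let $A$ be a smallest one. Put $X=N(A)$, and let $B$ be the set of remaining vertices. Then $|X|=\kappa$, $|B|\ge|A|$, and every component of $O(M)-X$ is adjacent to all of $X$.

If $|A|=1$, an open star is the required pocket. So let $|A|\ge2$. We claim that every translate $A'=gA\ne A$ with $g\in\Gamma$ is disjoint from $A\cup X$. Suppose not, and put $X'=gX$ and $B'=gB$. As $A$ and $A'$ are connected and of equal size, $A$ meets $X'$ and $A'$ meets $X$.

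Write $\{U,W\}=\{A',B'\}$ and suppose that $A\cap U\ne\emptyset$. The set $(A\cap X')\cup(X\cap X')\cup(X\cap U)$ cuts off this proper subset of $A$, so it has more than $\kappa$ elements. Comparison with $X$ and with $X'$ gives
\[
 |A\cap X'|>|X\cap W|,\qquad |X\cap U|>|B\cap X'|.
\]
So $(B\cap X')\cup(X\cap X')\cup(X\cap W)$ has fewer than $\kappa$ elements, and $B\cap W=\emptyset$. If $A\cap W=\emptyset$, then $W\subseteq X$ and $|W|<|A|$, which is impossible. Otherwise we may exchange $U$ and $W$, and find $B\subseteq X'$ and $|B|<|X\cap U|<|A|$, which is impossible too.

Therefore $A\subseteq X'$, and likewise $A'\subseteq X$. If $B\cap B'\ne\emptyset$, then $(X\cup X')\setminus(A\cup A')$ is a cut of size at most $2\kappa-2|A|$. Otherwise $A\cup B\subseteq X'$. In both cases $|A|\le\kappa/2$, so $|A|=2$ and $\kappa=4$. By minimality both vertices of $A$ have degree at least 5, so they are adjacent to all of $X$. With a component of $B$ this gives a $K_{3,3}$ minor, and the claim follows.

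Let $F$ be the set of edges with an end in $A$, and let $\Omega$ be the interior of the union of their closed quadrangles. Since $A$ and $O(M)-A$ are connected, $\Omega$ is an open disc. For $x\in X$ the graph $O(M)-A-x$ is connected, so it lies on one side of any cycle in $A\cup\{x\}$. Hence the edges from $x$ to $A$ are consecutive around $x$, and the boundary $\partial F$ of $\Omega$ has length $2\kappa$.

By the claim, translates of $\Omega$ are equal or disjoint. The stabilizer of $\Omega$ is a finite group acting on a disc and preserving orientation, so it acts as a cyclic group of rotations, say of order $n$. Thus $\pi(\Omega)$ is a pocket with $n\,\ell(\pi(\Omega))=\kappa$. Here $n=1$, $q'$, $2$ or $p'$ according as the pocket contains no special vertex, $v_0$, $v_1$ or $v_2$.
\end{proof}

\section{Short type-1 cycles}\label{sec:cycles}

As in \cite{GCV21,BV24}, we describe cuts by type-1 cycles. For cuts of size at most 4, a single cycle suffices in every genus.

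\begin{lemma}\label{lem:cycle}
If a polyhedral map $H$ has a vertex cut $X$ with $|X|\le4$, then $R(H)$ has a cycle of length at most $2|X|$ that separates the surface and has a vertex of $H$ strictly on each side.
\end{lemma}
\begin{proof}
Let $A$ be a component of $H-X$, and let $B$ be the union of the others. Choose a set $F$ of edges that contains all edges meeting $A$ and none meeting $B$, with $|\partial F|$ minimal. The type-0 vertices of $\partial F$ lie in $X$. A 4-cycle in $\partial F$ would bound the quadrangle of an edge within $X$, and moving that edge into or out of $F$ would shorten $\partial F$. So there is no such cycle.

A type-2 vertex of degree 4 in $\partial F$ would therefore be its only type-2 vertex, which is impossible as all degrees are even. So $\partial F$ is a subdivision of a simple graph with even degrees on at most four vertices. This is a cycle.
\end{proof}

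We want to know which nodes such a cycle can surround. For this we draw $R(G)$ in a convenient way. Put $\tau=2$ if $t(v_1)=0$, and $\tau=0$ otherwise. Call the vertices of type $\tau$ \emph{black} and those of type $2-\tau$ \emph{white}. The black and the type-1 vertices induce a connected subgraph $Q$ of $D$, namely the image of $H$ or $H^*$. For $i\in\{0,2\}$, let $X_i=\{v_i\}$ if $v_i$ is black, and let $X_i$ be the set of black neighbours of $v_i$ otherwise. Take a shortest path in $Q$ from $X_0$ to $X_2$, and extend it by one edge to each white $v_i$. The resulting path $P$ from $v_0$ to $v_2$ avoids $v_1$, which is white or a leaf of $Q$.

The lifts of $P$ are called \emph{links}. They form a drawing of $R(G)$, whose faces we call \emph{rhombi}. An edge of $R(H)$ can lie on a link only if it ends in a white node. The choice of $P$ gives the following property.
\begin{itemize}
\item[(L)] If $O$ is not thin at $v_i$, and an inner vertex $x$ of a link is adjacent in $R(H)$ to an $i$-point $y$, then the link ends with the edge $xy$.
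\end{itemize}
Indeed, $x$ is black and $\pi(x)\in X_i$. So the link continues from $x$ directly to an $i$-point, and $x$ is adjacent to only one.

Each rhombus is a double cover of the sphere cut along $P$. So any two rhombi, with the parts of $R(H)$ in them, can be identified in two ways, which differ by a half-turn. If we direct the links from 0-points to 2-points, each rhombus lies to the left of two opposite links and to the right of the other two.

\begin{lemma}\label{lem:thick}
Let $O$ be thick and let $\gamma$ be a cycle of length $2s$ in $R(H)$. Suppose that $s\le4$, or that $s=5$ and
\begin{itemize}
\item[$(*)$] $t(v_0)=t(v_2)$, or every face of $H$ whose centre is not a node is a triangle.
\end{itemize}
Then $\gamma$ meets the interior of at most $s$ rhombi, and it bounds a closed disc all of whose nodes lie on one closed walk of length at most 4 in $R(G)$.
\end{lemma}
\begin{proof}
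A \emph{crossing} is a vertex of $\gamma$, not a node, whose two edges on $\gamma$ run through the interiors of different rhombi. It is a black inner vertex of a link. The crossings and the nodes on $\gamma$ are the \emph{stops}. By thickness and (L), no two stops are consecutive vertices of $\gamma$. If there are no stops, then $\gamma$ lies in one closed rhombus and we are done. Otherwise the stops divide $\gamma$ into at most $s$ \emph{steps} of length at least 2, each in a closed rhombus.

Represent each crossing by an end of its link, and each node by itself. The \emph{cost} of a step is the distance, counted in links along the boundary of its rhombus, between the representatives of its ends. Joining the representatives in this way gives a closed walk in $R(G)$ whose length is the total cost. This walk is homotopic to $\gamma$ in the surface obtained from $\Sigma$ by deleting the nodes not on the walk. If its length is at most 4, it is null-homotopic in that surface, and the disc exists. As the length is even, it suffices to achieve total cost at most 5.

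Every step costs at most 2. Given the representative of its start, a step ending in a crossing can be made to cost at most 1. We make such choices greedily, always taking the cheaper end of the link.

Suppose first that $\gamma$ has $j\le s$ crossings and no nodes. The greedy cost is at most $j+1$. If the links of two consecutive crossings share a node, we start with that node as the representative of the second crossing, and the cost is at most $j$. Otherwise every step joins opposite links of a rhombus. Then $\gamma$ crosses links alternately from the left and from the right, so $j$ is even, and by parity the cost is again at most $j$.

Now suppose that $\gamma$ contains nodes. They divide it into \emph{segments}.

\smallskip\noindent\emph{Claim.} A segment of length $L$ can be given cost at most $\lceil L/2\rceil$, and at most $L/2$ if $(*)$ holds.

\smallskip
The claim implies the lemma, since for $s\le4$ at most two segments have odd length. To prove it, let the segment have $j$ crossings. Its greedy cost is at most $j+2$, which is enough if $L\ge2j+4$. If $j=0$, cost 2 requires two different nodes of the same kind, and then $L\ge4$. So assume that $j\ge1$ and $L\in\{2j+2,2j+3\}$. A step between a crossing and a white node has odd length. After reversing the segment if necessary, it therefore starts in a black node, and all steps have length 2, except that the last has length 3 if $L$ is odd. Every step has exactly one white inner vertex.

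If some step has both ends on one link, the greedy cost is at most $j+1\le L/2$. Assume that no step does. Label the corners of the first rhombus $a_1,a_2,a_3,a_4$ in cyclic order, so that the first step is $\alpha=a_1wy$ with $y$ inside the link $a_2a_3$. Its image under the half-turn is $\alpha'=a_3w'y'$ with $y'$ inside $a_4a_1$; see Figure~\ref{fig:rhombus}. By thickness $w$ is not adjacent to $a_3$, so $w\ne w'$. Every rhombus contains copies of $\alpha$ and $\alpha'$. Call the copies of $a_2a_3$ and $a_4a_1$ its \emph{exits}, and its other two links its \emph{entrances}. Each link is an exit of one rhombus and an entrance of the other.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[b/.style={circle,fill,inner sep=1.7pt},w/.style={circle,draw,fill=white,inner sep=1.7pt}]
\draw[gray,thick] (0,0) rectangle (4,3);
\draw[very thick] (0,0)--(2.8,0.9)--(4,1.2) (4,3)--(1.2,2.1)--(0,1.8);
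\draw[thick,dashed] (2,0)--(2,3);
\node[b,label=below left:$a_1$] at (0,0) {};
\node[b,label=above right:$a_3$] at (4,3) {};
\node[below right] at (4,0) {$a_2$};
\node[above left] at (0,3) {$a_4$};
\node[w,label=below:$w$] at (2.8,0.9) {};
\node[w,label=above:$w'$] at (1.2,2.1) {};
\node[b,label=right:$y$] at (4,1.2) {};
\node[b,label=left:$y'$] at (0,1.8) {};
\end{tikzpicture}
\caption{A curve between the two entrances meets both $\alpha$ and $\alpha'$.}\label{fig:rhombus}
\end{figure}

The second step starts on an entrance, and the last step ends in a node. So some step $\beta$ starts in a crossing on an entrance and does not end in a crossing on an exit. Identify its rhombus with the first one so that $\beta$ starts inside $a_1a_2$. Then it ends on the closed link $a_3a_4$, and so it meets $\alpha$.

If $\beta$ has a black inner vertex, then $\beta$ ends in the white node $a_4$ and that vertex is adjacent to $a_4$. By (L) it is not $y$. So in all cases the white inner vertex of $\beta$ is $w$. In particular $\beta$ does not end in $a_3$, and therefore it meets $\alpha'$ too. It can do so only in $y'$. Thus $\beta$ ends with $wy'a_4$, the length $L=2j+3$ is odd, and the cost is at most $j+2=\lceil L/2\rceil$.

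It remains to see that $(*)$ fails in this situation. As $L$ is odd, $t(v_0)\ne t(v_2)$. The 4-cycle $wyw'y'$ is invariant under the half-turn, so the quadrangle that it bounds contains a 1-point. Hence $t(v_1)=1$ and $\tau=0$. Now $w$ is the centre of a face of $H$ and is not a node. This face has the four different vertices $a_1$, $y$, $y'$ and the start of $\beta$.
\end{proof}

For thin operations we use the skeleton instead.

\begin{lemma}\label{lem:thincycle}
Let $O$ be thin at $v_0$ and not small. Let $\gamma$ be a cycle of length $2s\le8$ in $R(H)$ that separates $\Sigma$. If $s<\mu$, then $\gamma$ bounds a disc with no 2-point in its interior.
\end{lemma}
\begin{proof}
Let $\Sigma'$ be $\Sigma$ without the 2-points that are not on $\gamma$. It suffices to show that $\gamma$ is null-homotopic in $\Sigma'$.

Consider a walk $\alpha$ of $R(H)$ in $\Pi_f\setminus\{f\}$ that is closed or has both ends on $\partial\Pi_f$. It is homotopic there to a walk along $\partial\Pi_f$ without backtracking, say of length $n$. We claim that $\alpha$ has length at least $n$. If $n$ is odd, extend both walks by the next boundary edge, so that we may assume $n$ even. In the quotient of $\Pi_f$ by its rotation, $\alpha$ becomes a closed walk that winds $n/2$ times around the centre. This walk splits into cycles and edges traversed back and forth. Each cycle has length at least 2 and winds at most once, which proves the claim.

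So any part of $\gamma$ between skeleton vertices that avoids the 2-points can be pushed into the skeleton within $\Sigma'$ without becoming longer, and the same holds for $\gamma$ itself if it has no 2-point. We view the result as a walk in $G$, where each edge of $G$ has length 2, and remove backtracking.

Suppose that $\gamma$ has no 2-point. We get a closed walk with at most $s\le4$ edges of $G$, which is trivial or a cycle. A cycle would separate $\Sigma$, being homologous to $\gamma$. This would give $\mu\le c_2\lambda(G^*)=\lambda(G^*)\le s$. So the walk is trivial.

Suppose that $\gamma$ contains a 2-point $f$. We may assume that $\gamma\not\subseteq\Pi_f$. Follow $\gamma$ from $f$ in both directions up to $\partial\Pi_f$. By Lemma~\ref{lem:thin}(a) this gives a path $\alpha$ of length at least 4, so the rest $\beta$ of $\gamma$ has length at most 4. If $\beta$ contains a 2-point $f'$, then $\beta\subseteq\Pi_{f'}$. The discs $\Pi_f$ and $\Pi_{f'}$ then have two common vertices, so $f$ and $f'$ share an edge. Together with the quadrangle at that edge, if there is one, they form a disc in $\Sigma'$ that contains $\gamma$.

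Otherwise we push $\beta$ into the skeleton. If the result stays on the boundary of $f$, we are done. If it leaves that induced cycle, it needs two edges of $G$ to return. Then $\alpha$ and $\beta$ both have length 4 and their ends are 0-points. Lemma~\ref{lem:thin}(c) gives $\mu\le c\le4=s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
Let a cycle $\gamma$ of length $2s$ in $R(H)$ bound a disc, and let $Z$ be the set of nodes in its interior. Let $N(Z)$ be taken in $R(G)$, and suppose that $O$ is not thin at $\pi(y)$ for any $y\in N(Z)$. Then $|N(Z)|\le s$.
\end{lemma}
\begin{proof}
Let $y\in N(Z)$. If $y$ lies on $\gamma$, mark it. Otherwise a link from $Z$ to $y$ meets $\gamma$ in a black inner vertex, and we mark one such vertex. The marks are different. No two are adjacent in $R(H)$. For two nodes this follows from the hypothesis, for two black vertices it is clear, and for a node and an inner vertex it follows from (L), as the link has no end on $\gamma$. So there are at most $s$ marks.
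\end{proof}

\section{The connectivity of the result}\label{sec:conn}

\begin{theorem}\label{thm:main}
Let $O$ be an operation that is not small, and let $G$ be a polyhedral map. If $\mu(O,G)\le5$, and in particular if $G$ is a polyhedron, then
\[
 \kappa(O(G))=\mu(O,G).
\]
If $\mu(O,G)\ge6$, then $\kappa(O(G))\ge5$.
\end{theorem}
\begin{proof}
For a polyhedron we have $\mu\le\delta(H)\le5$. By \eqref{eq:upper} it suffices to refute the assumption that $\kappa(H)\le4$ and $\kappa(H)<\mu$. Under this assumption $\kappa(H)<\delta(H)$, so $H$ has a cut of size $\kappa(H)$. Let $\gamma$ be the cycle from Lemma~\ref{lem:cycle}. It has length $2s$ with $s\le4$ and $s<\mu$.

Up to duality, $O$ is thick or thin at $v_0$. Let $\Delta$ be the closed disc given by Lemma~\ref{lem:thick} or Lemma~\ref{lem:thincycle}. Let $A\ne\emptyset$ be the set of vertices of $H$ in its interior, and let $Z$ be the set of nodes in its interior. In the thin case $N(Z)$ consists of 2-points, and $O$ is not thin at $v_2$. So $|N(Z)|\le4$ in both cases, by Lemma~\ref{lem:count}.

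In $R(G)$, two nodes of the same kind have at least 4 neighbours together, with equality only if both have degree 3. So if $Z$ contains only one kind of node, all its members have the same degree. Suppose that $Z$ contains $n_0\ge1$ 0-points and $n_2\ge1$ 2-points. Then $O$ is thick, so $n_0,n_2\le2$, and
\[
 |N(Z)|\ge(n_0+2-n_2)+(n_2+2-n_0)=4.
\]
Equality forces all members of $Z$ to have degree 3.

Let $q'$ be the common degree of the 0-points in $Z$, and $p'$ that of the 2-points. If a kind does not occur, we take the value 6. Then $M=\{p',q'\}$ is infinite, or it is the tetrahedron and $O$ is thick.

Let $\pi_M$ be the projection of $C_{O(M)}$ onto $D$. At each interior point $x$ of $\Delta$, the local degree of $\pi$ equals that of $\pi_M$ over $\pi(x)$. So near $x$ the map $\pi$ lifts through $\pi_M$ to a local homeomorphism, which is unique up to an orientation-preserving symmetry of $M$. As $\Delta$ is simply connected, these local lifts can be continued to a map $\varphi$ on its interior with $\pi_M\varphi=\pi$. This map extends to the boundary chamber by chamber. Every edge of $O(M)$ at a vertex $\varphi(a)$ with $a\in A$ is the image of an edge at $a$, so
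\[
 |N(\varphi(A))|\le s.
\]

We check that some vertex of $O(M)$ lies outside $\varphi(\Delta)$. This is clear if $M$ is infinite. For the tetrahedron, we show that every vertex of $D$ has fewer preimages in $\Delta$ than under $\pi_M$. We use Lemma~\ref{lem:thick} in each of the three cases.
\begin{itemize}
\item The vertices $v_0$ and $v_2$ have at most 2 preimages each in $\Delta$, and 4 under $\pi_M$.
\item A link with an inner point in $\Delta$ has both ends in $\Delta$, or it has a black inner vertex on $\gamma$. There are at most 4 links of each sort. So an inner vertex of $P$ has at most 8 preimages in $\Delta$, and it has 12 under $\pi_M$.
\item At most one rhombus is contained in $\Delta$, and $\gamma$ meets the interior of at most 4. So $\Delta$ meets the interior of at most 5 rhombi, whereas the tetrahedron has 6. This settles the vertices not on $P$.
\end{itemize}
Thus $N(\varphi(A))$ is a cut, and Lemma~\ref{lem:regular} gives $\min\{c,c_0q',c_2p'\}\le s\le4$. A term in which we inserted the value 6 cannot attain this minimum. The other terms are at least $\mu$, because they use an actual degree $q'\ge q$ or face size $p'\ge p$ of $G$. So $\mu\le s$, a contradiction.
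\end{proof}

\begin{corollary}\label{cor:platonic}
Let $O$ be an operation.
\begin{enumerate}
\item If $O$ is not small and $G$ is a polyhedron, then $\kappa(O(G))=\kappa(O(\{p,q\}))$, where $\{p,q\}$ is the Platonic solid given by Definition~\ref{def:mu}.
\item If $O$ is not ambo, then $\kappa(O(G))\ge\kappa(O(\{3,3\}))$ for every polyhedral map $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By Euler's formula, $p,q\in\{3,4,5\}$ and one of them is 3. So $\{p,q\}$ is a Platonic solid. It has $\lambda=\delta=q$, and its dual has $\lambda=\delta=p$, so it has the same value of $\mu$ as $G$.

(b) The tetrahedron minimizes $\mu$, which settles the operations that are not small. The small operations other than ambo turn the tetrahedron into a map with a vertex of degree 3, so Theorem~\ref{thm:BV} suffices for them.
\end{proof}

For example, snub turns the tetrahedron into the icosahedron, so the snub of every polyhedral map is 5-connected.

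The small operations complete the picture for polyhedra. The identity and dual give $\kappa(G)$ and $\kappa(G^*)$. Join, zip and truncation produce a vertex of degree 3, so they give connectivity 3. The remaining cases are elementary, and we include them for completeness. For other results on the connectivity of medial graphs see \cite{KT12}.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item For a polyhedral map $G$, the connectivity of $\operatorname{ambo}(G)$ is 3 if $G$ or $G^*$ has a non-facial triangle that separates the surface, and 4 otherwise.
\item For a polyhedron $G$, the connectivity of $\operatorname{kis}(G)=\operatorname{needle}(G^*)$ is 3 if $G$ has a triangle. If not, it is 4 if $G$ has a 4-cycle or a vertex with two neighbours on a face that does not contain it, and 5 otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map is 4-regular, and the edges of such a triangle form a 3-cut. Conversely, a 3-cut gives a 6-cycle as in Lemma~\ref{lem:cycle}, in which three edges of $G$ alternate with vertices or faces of $G$. If these are all vertices or all faces, we get the triangle. Otherwise, up to duality, they are two vertices $u,v$ and a face $f$. Then the edge $uv$ lies on $f$, so one side of the cycle consists of two quadrangles, a contradiction.

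(b) The connectivity of this plane triangulation is the length of a shortest cycle with vertices on both sides, and it is at most 5. Every cycle of $G$ has vertices of $\operatorname{kis}(G)$ on both sides. The other cycles of length at most 4 have the form $uvf$, $ufvf'$ or $uvwf$, with faces $f,f'$. They have an empty side, except possibly $uvwf$ with $v$ not on $f$. If $G$ has no triangle, such a cycle has a vertex of $f$ on each side.
\end{proof}

\section{Higher connectivity}\label{sec:high}

On other surfaces the connectivity can exceed 5, but Euler's formula then restricts the operation severely. For a vertex $w$ of $D$, put $d(w)=\frac12\deg_Dw$, and let $\omega(w)$ be $d(w)$, $3d(w)$ or $2d(w)$ for type 0, 1 or 2. The sum of $d$ over the vertices of any one type is $m$, and $D$ has $m+2$ vertices. Therefore
\begin{equation}\label{eq:euler}
 \omega(v_0)+\omega(v_2)+\bigl(\omega(v_1)-3\bigr)+\sum_{w\text{ ordinary}}\bigl(\omega(w)-6\bigr)=3.
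\end{equation}
If $\delta(H)\ge6$, all bracketed terms are non-negative. Such a term vanishes exactly when the points over its vertex are midpoints of edges of $H$, vertices of degree 6, or centres of triangles.

\begin{lemma}\label{lem:disc}
Let $H$ be a polyhedral map.
\begin{enumerate}
\item Let $A$ be the set of vertices of $H$ in the interior of a disc bounded by a cycle of $R(H)$. If $n=|N(A)|\ge3$, then $\sum_{a\in A}(6-\deg a)\ge6-n$, with equality only if $|A|=1$.
\item If $\delta(H)\ge6$ and every cycle of length at most 10 in $R(H)$ bounds a disc, then $H$ is 6-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the $e$ edges with an end in $A$, and add an outer $n$-cycle through $N(A)$. Euler's formula gives $e\le3|A|+n-3$, and we have $\sum_{a\in A}\deg a\le2e-n$. In case of equality, all inner faces are triangles and each vertex of $N(A)$ has just one neighbour in $A$. The graph is then a wheel.

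(b) Suppose that one of these discs has a non-empty set $A$ of inner vertices. If $|N(A)|\le2$, then $V(H)=A\cup N(A)$ and the boundary is a 4-cycle with a quadrangle outside. This would make $H$ plane, although $\delta(H)\ge6$. So $3\le|N(A)|\le5$, which contradicts (a). Hence the discs have no inner vertices.

Let $X$ be a cut with $|X|\le5$, and let $F$ be the set of edges that meet one component of $H-X$. Then $\partial F$ is an edge-disjoint union of cycles of length at most 10. All edges of $H$ in their discs have both ends in $X$. The symmetric difference of these sets of edges has the same boundary as $F$, so it is $F$ or its complement. But both of these contain an edge with an end outside $X$.
\end{proof}

\begin{lemma}\label{lem:six}
If $O$ is thick and $\delta(H)\ge6$, then $H$ is 6-connected. If moreover $m\notin\{6,9\}$, then $\delta(H)=6$.
\end{lemma}
\begin{proof}
If $t(v_0)\ne t(v_2)$, then $\omega(v_0)+\omega(v_2)\ge3$, so all bracketed terms in \eqref{eq:euler} vanish. Hence $(*)$ holds in any case, and Lemmas~\ref{lem:thick} and~\ref{lem:disc}(b) show that $H$ is 6-connected.

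Suppose that $\delta(H)\ge7$. By thickness a face of $H$ has at most two nodes among its vertices, so $D$ has a type-0 vertex $w\ne v_0,v_2$. Each such vertex contributes at least 1 to \eqref{eq:euler}. So $w$ is unique, it contributes exactly 1, and $\omega(v_0)=\omega(v_2)=1$. Then $m=2+d(w)$, which is 6 if $w=v_1$ and 9 otherwise.
\end{proof}

Let $\operatorname{sub}(G)$ be obtained by subdividing each edge of $G$ and joining the midpoints of edges that are consecutive in a face. This operation has inflation factor 4.

\begin{lemma}\label{lem:sub}
Let $O$ be not small, with $c\ge6$. If $O$ is thin at $v_0$, then $O(G)=\operatorname{sub}(G^*)$. If it is thin at $v_2$, then $O(G)=\operatorname{sub}(G)$.
\end{lemma}
\begin{proof}
By duality, let $O$ be thin at $v_0$. Apply $O$ to the dodecahedron, and apply Lemma~\ref{lem:disc}(a) to $\Pi_f$, where $n=5$ by symmetry. The centre has degree at least 5 if it is a vertex, and all other inner vertices have degree at least 6. So equality holds, and by symmetry the only inner vertex is the centre. This is a property of $D$, so it holds for every $G$. The centre is then adjacent in $H$ to all vertices of $H$ on $\partial\Pi_f$.

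By Lemma~\ref{lem:thin}(c), these vertices are not 0-points, so they are the middle vertices of the paths of the skeleton. Each has at most three edges in $\Pi_f$. To reach degree 6, it must lie on two of the discs and have all three edges in both. This describes $\operatorname{sub}(G^*)$.
\end{proof}

\begin{theorem}\label{thm:genus}
If an operation $O$ is not small and its inflation factor is not 4, 6 or 9, then $\kappa(O(G))=\mu(O,G)$ for every polyhedral map $G$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} we may assume that $\mu\ge6$. Then $O$ is thick by Lemma~\ref{lem:sub}. Since $\mu\le\delta(H)$, Lemma~\ref{lem:six} gives $\kappa(H)=\delta(H)=\mu=6$.
\end{proof}

We can now extend the main theorem of \cite{GCV21} to all $k$, with a condition that is both necessary and sufficient. Here there is no restriction on the inflation factor, and small operations are allowed.

\begin{theorem}\label{thm:preserve}
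Let $k\ge4$ and let $O$ be an operation. Then $O(G)$ is $k$-connected for every $k$-connected polyhedral map $G$ if and only if
\[
 \min\{c,\,3c_2\}\ge k\qquad\text{and}\qquad(O,k)\ne(\operatorname{needle},6).
\]
For $k\in\{4,5\}$, this holds as soon as $O(G)$ is $k$-connected for one $k$-connected polyhedron $G$.
\end{theorem}
\begin{proof}
Put $b=\min\{c,3c_2\}$. There are $k$-connected polyhedral triangulations for all $k$, for instance triangular embeddings of complete graphs \cite{R74}. Lemma~\ref{lem:upper} gives two facts. If $G$ has a triangular face and $b\le5$, then $\kappa(H)\le b$. If $G$ is $k$-connected and $b\ge k$, then $\delta(H)\ge k$.

The first fact shows that $b\ge k$ is necessary for $k\le6$. Every 4-connected polyhedron has a triangular face, so it also reduces the last sentence of the theorem to the equivalence. By the second fact, applied to a triangulation, a small operation with $b\ge k$ is the identity, needle, or ambo with $k=4$. There is nothing to prove for the identity, which has $b=\infty$.

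\smallskip\noindent\emph{Sufficiency for $k\le5$.}
Let $b\ge k$ and let $G$ be $k$-connected. Then $q\ge k$ and $p\ge3$, so $\mu\ge k$. Theorem~\ref{thm:main} settles the operations that are not small. Lemma~\ref{lem:small}(a) settles ambo, since its triangles would give a cut of three vertices or three edges in $G$.

Suppose that $\operatorname{needle}(G)$ has a cut consisting of a set $V'$ of vertices and a set $F'$ of faces of $G$, with $|V'|+|F'|<k$. Suppose first that some component contains no vertex of $G$, and let $f$ be a face in it. All vertices of $f$ lie in $V'$, so $|F'|\le1$, and two faces adjacent to $f$ lie in the same component. These three faces have at most four vertices together. So they are triangles around a vertex of degree 3, which is impossible.

Hence every component contains a vertex of $G$. An edge of $G$ between one fixed component and the others has both its faces in $F'$. There are at most $|F'|$ such edges. For $|F'|\le3$ this holds because $G^*$ is simple. For $|F'|=4$ the edges form an edge cut of $G$, so their duals form a simple graph with even degrees on four vertices. Thus fewer than $k$ vertices and edges disconnect $G$, a contradiction.

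\smallskip\noindent\emph{Sufficiency for $k=6$.}
Let $b\ge6$, let $O$ be not small, and let $G$ be 6-connected. If $O$ is thick, apply Lemma~\ref{lem:six}. Otherwise $O$ is thin at $v_2$, because $c_2\ge2$, and $H=\operatorname{sub}(G)$ by Lemma~\ref{lem:sub}. Delete at most five vertices of $H$, which are vertices or edges of $G$. The remaining vertices of $G$ lie in one component. It remains to connect the midpoint of an edge $uv$ to them when $u$ and $v$ are both deleted.

Consider the two edges that follow $uv$ around $u$ or around $v$, in either direction. This gives four disjoint pairs of edges. A pair leads to a remaining vertex of $G$ unless one of its edges or both of its far ends are deleted. A deleted edge blocks at most one pair. Two or three further deleted vertices block at most one pair at $u$ and one at $v$, and a single vertex blocks none. So three further deletions block at most three pairs.

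\smallskip\noindent\emph{Needle fails for $k=6$.}
Let $G_2$ be a 6-regular triangulation of the torus with large face-width. Let $G_1$ be a double cover of $G_2$, branched over the centres of two distant faces. Both maps are polyhedral, and they are 6-connected by Lemma~\ref{lem:disc}(b). Remove the interior of a hexagonal face $x_1\dots x_6$ of $G_1$, and of two distant faces $y_1y_2y_3$ and $y_4y_5y_6$ of $G_2$. Add the six edges $x_iy_i$, the faces $x_ix_{i+1}y_{i+1}y_i$ for $i\in\{1,2,4,5\}$, and the face $x_3x_4y_4y_6x_6x_1y_1y_3$, choosing the labels so that the surface is orientable. The resulting map $G$ is polyhedral and 6-connected. Its five new faces form a cut of $\operatorname{needle}(G)$.

\smallskip\noindent\emph{The case $k\ge7$.}
Let $G$ be a $k$-connected triangulation. Each side of the equivalence implies that $\delta(H)\ge7$. By \eqref{eq:euler} we have $\omega(v_2)\le2$. If $v_2$ had type 0, the 2-points would have degree at most 6. So $t(v_2)=2$, $\omega(v_0)=1$, and all bracketed terms vanish. Then $v_0$ is the only vertex of type 0 and $m=1$. So both sides of the equivalence say that $O$ is the identity.
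\end{proof}

In particular, an operation preserves 4-connectivity of polyhedral maps if and only if it does so for the octahedron, and 5-connectivity if and only if it does so for the icosahedron.

\end{document}
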